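# Strong Linearizability Separates Test&Set, Swap and Fetch&Add

Claude

*Autonomous unpublished manuscript*

**Abstract.** An implementation of a shared object is strongly linearizable if its operations can be ordered online, without ever revising the order. Under ordinary linearizability, test&set, swap and fetch&add implement one another. Attiya, Castañeda and Enea asked whether test&set still implements swap or fetch&add under strong linearizability, even with only lock-free progress, and whether narrow fetch&add words implement wide ones.

We settle these questions. For five or more processes, there is no lock-free strongly linearizable implementation of swap from test&set, nor of fetch&add from swap, whereas fetch&add implements swap wait-free. For $n\ge 7$ processes, one $n$-bit fetch&add word and registers implement unbounded fetch&add, but no collection of $(n-2)$-bit words and registers does. More generally, a finite-state readable or read-modify-write type implements swap for every number of processes if and only if its consensus number is infinite.

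## 1. Introduction

### Strong linearizability

Linearizability [HW90] requires every execution of a shared object to be explained by a sequential order of its operations. This order may be chosen in hindsight. As a result, replacing atomic objects by linearizable ones can change the probabilities of a randomized program's outcomes.

Golab, Higham and Woelfel [GHW11] introduced *strong linearizability* to prevent this. The order assigned to an execution must now extend the orders assigned to its prefixes. Strongly linearizable implementations compose, and they preserve hypersafety properties of their clients [AE19].

### Common2 – one class or several?

Primitives with infinite consensus number, such as compare&swap, implement every object in a strongly linearizable way [Her91, GHW11]. The other standard synchronization instructions are test&set, fetch&increment, swap and fetch&add, which have consensus number 2. They belong to the class Common2, and each has a wait-free linearizable implementation from any other, for any number of processes [AWW93, AMW11].

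Attiya, Castañeda and Enea [ACE24] began the study of these primitives under strong linearizability. They obtained lock-free fetch&increment from test&set, and wait-free snapshots from an unbounded fetch&add word. Among the problems they left open are the following.

1. Does swap or fetch&add have a wait-free, or at least lock-free, strongly linearizable implementation from test&set?
2. Does wide fetch&add have a strongly linearizable implementation from narrow fetch&add?

They later excluded *wait-free* fetch&add from test&set [ACE25]. That result also applies to fetch&increment, which has a lock-free implementation, so it leaves the lock-free problem open.

### Frozen operations – a source of referees

The lock-free impossibility results of [ACE25] concern objects, such as queues, that let a late *referee* learn which of several operations came first. Swap and fetch&add have no such operation. A late swap sees only the last value, and a late addition sees only the sum.

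We use suspended operations as referees instead. When resumed, they reveal through their responses whether they were placed at the front of the order. We deduce that the scheduling of the other processes cannot affect this placement. This restriction is strong enough to force a single base object to hold much of the implemented object's state.

### Our contribution

In Section 3 we prove the restriction just described, for all readable and read-modify-write base objects of bounded consensus number.

In Section 4 we show that $n$-process swap then needs a base object, other than a register, with $\Omega(n)$ one-step successors of some state. This excludes test&set and fetch&increment. It also excludes every finite-state readable or read-modify-write type that is not universal. We then implement swap, and a large class of other objects, from fetch&add.

In Section 5 we show that $n$-process fetch&add from interfering primitives needs a base object, other than a register, with $2^{n-1}-O(n^2)$ states. This object cannot be a swap object, however large. We complement the bound with an implementation from one $n$-bit word, which determines the necessary width to within one bit.

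Thus, for lock-free strongly linearizable implementations,

$$\text{test\&set}\ \equiv\ \text{fetch\&increment}\ \prec\ \text{swap}\ \prec\ \text{fetch\&add}.$$

The lower bounds use only one operation per process, and allow arbitrarily many base objects and unbounded registers. Table 1 summarizes the results.

### Related work

Strongly linearizable implementations from registers are studied in [HHW12, DW15, OW19]. With primitives of consensus number 2, bags have lock-free strongly linearizable implementations [ES24], while test&set, swap and fetch&add do not suffice for stacks and queues [ACE24]. For ordinary linearizability, queues were recently placed in Common2 [Q26].

The closest work is [ACE25]. Lemma 3.2 adapts its valency argument, which lets a third competitor finish and then consults the referee. Valency arguments originate in [FLP85]. The conclusion of that lemma resembles help-freedom [CPT15], though here it is a consequence rather than an assumption. Definition 2.3 negates a variant of the recording property of [DFFR22], and Proposition 2.4 is the team-consensus argument of [Rup00].

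Our algorithms use three known devices: the dominance order of Aspnes and Herlihy [AH90], the packing of data into a fetch&add word as in [ACE24], and the toggle bits of Fatourou and Kallimanis [FK11].

| Object | Base objects, besides registers | Strongly linearizable implementation | Reference |
|---|---|---|---|
| swap | test&set, fetch&increment | none lock-free, for $n\ge5$ | Corollary 4.3 |
| swap | a finite-state readable or read-modify-write type of finite consensus number | none lock-free, for large $n$ | Corollary 4.4 |
| swap | fetch&add | wait-free | Theorem 4.5 |
| fetch&add | test&set, fetch&increment, swap | none lock-free, for $n\ge5$ | Corollary 5.4 |
| fetch&add | $(n-2)$-bit fetch&add | none lock-free, for $n\ge7$ | Corollary 5.4 |
| fetch&add | one $n$-bit fetch&add | wait-free | Theorem 5.5 |

*Table 1. Implementability for $n$ processes.*

## 2. Preliminaries

**Types.** A *type* consists of states and operations. Any process may apply any operation in any state, and the new state and response are determined by the old state and the operation. We write $x\cdot u$ for the state reached from $x$ by a sequence $u$ of operations.

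A type is *readable* if it has an operation that returns the state without changing it. A *read-modify-write* (RMW) type is given by a set of functions on states. Applying $f$ in state $x$ returns $x$ and moves to $f(x)$. We consider:

- *test&set*, on $\{0,1\}$, with the function $x\mapsto1$;
- *fetch&increment*, with $x\mapsto x+1$;
- *swap*, with the constant functions;
- *fetch&add*, with the functions $x\mapsto x+d$.

The last three hold integers, or integers modulo $2^b$ in their $b$-bit versions. A *register* holds an arbitrary value and supports reads and writes. A write returns nothing.

The *consensus number* of a type is the largest number of processes that can solve wait-free consensus using registers and suitably initialized objects of that type, or infinity if there is no largest number.

**Implementations.** Processes $1,\dots,n$ run deterministic algorithms over atomic *base objects*, which may always include registers. In a *step*, a process applies one operation to one base object, both determined by its local state. Without loss of generality, every implemented operation takes at least one step. We place its invocation just before its first step and its response just after its last.

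A *configuration* consists of the states of all processes and base objects. A *schedule* is a sequence of processes, and $C\alpha$ is the configuration reached from $C$ by the schedule $\alpha$. If two configurations agree on the base objects and on the local states of some processes, then every schedule of those processes gives them the same responses from both.

An implementation is *lock-free* if infinitely many operations complete in every infinite execution. It is *wait-free* if each operation completes within finitely many of its own steps.

A *linearization* of an execution is a legal sequential history containing all its completed operations, with their responses, and some of its pending ones. It must preserve the order of non-overlapping operations.

**Definition 2.1** (Strong linearizability [GHW11])**.** An implementation is *strongly linearizable* if one can assign a linearization $L(\alpha)$ to each finite execution $\alpha$ so that $L(\alpha)$ is a prefix of $L(\beta)$ whenever $\alpha$ is a prefix of $\beta$.

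Replacing the base objects of a strongly linearizable implementation by strongly linearizable implementations preserves strong linearizability [GHW11, AE19]. The result is lock-free, or wait-free, if all its components are.

**Families of types.** Our lower bounds depend on how much a base object remembers about the order of its operations.

**Definition 2.2** (Interfering types [Her91])**.** A type is *interfering* if, for every state $x$ and all operations $o,o'$, at least one of the following holds:
$$x\cdot oo'=x\cdot o'o,\qquad x\cdot oo'=x\cdot o',\qquad x\cdot o'o=x\cdot o.$$
It is *historyless* if each operation either never changes the state or always sets it to a value depending only on that operation.

Registers, test&set and swap are historyless. Historyless types, fetch&increment and fetch&add are interfering. Adding a read operation preserves both properties.

**Definition 2.3** (Forgetful types)**.** Let $k\ge2$. A type is *$k$-forgetful* if the following holds for every state $x$, all operations $o_1,\dots,o_k$, and every partition of $\{1,\dots,k\}$ into two nonempty teams. There are two nonempty sequences of distinct indices, beginning in different teams, whose operations lead from $x$ to the same state.

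Interfering types are $2$-forgetful. A $k$-forgetful type is also $(k+1)$-forgetful, since one index can be discarded without emptying a team.

**Proposition 2.4.** *A readable or RMW type with finite consensus number $c$ is $(c+1)$-forgetful.*

*Proof.* Suppose that $x$, $o_1,\dots,o_k$ and two teams violate Definition 2.3. The state reached by a nonempty sequence of distinct indices then determines the team of its first index.

Give processes distinct indices, and let them apply the corresponding operations to an object initialized to $x$. Each can learn a state held by the object after its own operation, either by reading or from its RMW response. Hence all of them learn which team went first.

We solve consensus for $m\le k$ processes by induction, the case $m=1$ being trivial. Assign indices so that both teams are represented. Each team agrees recursively on a value. Each process writes that value to its team's register, learns which team went first, and returns the value in that team's register. The register has been written, because the first process to access the object wrote it beforehand. Thus $k\le c$. ∎

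## 3. Frozen Operations

Fix a lock-free strongly linearizable implementation of swap or fetch&add, with initial value $0$, whose base objects are all $k$-forgetful. We restrict attention to executions in which each process performs a single operation.

- For swap, process $p$ swaps in the value $p$. Its response is its immediate predecessor in the linearization, or $0$ if it is first.
- For fetch&add, process $p$ adds $2^{p-1}$. Its response encodes the set of all its predecessors, and we identify the two.

We identify operations with their processes, and let finished processes retain their responses in their local states. By lock-freedom, all these executions are finite. In particular, a process that runs alone finishes.

Once all processes have finished, the linearization is an ordering of the processes, which we call the *outcome*. If the outcome begins with a sequence $\pi$, then a process outside $\pi$ comes next exactly when it returns the state reached by $\pi$. By induction, for every sequence $\rho$ of distinct processes:

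> (∗) The outcome begins with $\rho$ if and only if every member of $\rho$ returns what it returns in the sequential execution $\rho$.

In particular, the responses determine the outcome. The next lemma is our only use of strong linearizability in the lower bounds.

**Lemma 3.1.** *If $p$ has finished in a reachable configuration $C$, then the sequence of processes before $p$ is the same in all outcomes reachable from $C$. All its members have already taken a step.*

*Proof.* Let $\alpha$ be an execution leading to $C$. Then $L(\alpha)$ contains $p$, contains only invoked operations, and is a prefix of every outcome reachable from $C$. ∎

For a reachable configuration $C$, run $p$ alone until it has finished, and let $\lambda_p(C)$ be the sequence given by Lemma 3.1. The response of $p$ in this run is its *solo response* from $C$.

We now show that, while the members of a sequence are frozen, the other processes cannot influence whether that sequence comes first.

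**Lemma 3.2** (No steering)**.** *Let $C$ be reachable, and let $\rho$ be a sequence of distinct processes that omits at least $k+1$ processes. Let $\alpha,\beta$ be schedules containing no member of $\rho$, and let $p,q\notin\rho$. Then $\rho$ is a prefix of $\lambda_p(C\alpha)$ if and only if it is a prefix of $\lambda_q(C\beta)$.*

*Proof.* Call the processes not in $\rho$ *outsiders*, and call a configuration *settled* if some outsider has finished. By Lemma 3.1, either all outcomes of a settled configuration begin with $\rho$ or none does, according to whether $\rho$ is a prefix of that outsider's predecessor sequence. Call the configuration *positive* or *negative* accordingly.

A configuration is *mixed* if schedules of outsiders lead from it to settled configurations of both signs. We must show that $C$ is not mixed.

Suppose that it is. As executions are finite, outsiders can reach a mixed configuration $D$ from which no step of an outsider leads to a mixed configuration. A mixed configuration is not settled, so every outsider has a next step in $D$.

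For an outsider $s$, schedules of outsiders lead from $Ds$ to settled configurations of exactly one sign. Call this the sign of $s$. Both signs occur, because $D$ is mixed.

*Claim.* Let $u,u'$ be nonempty sequences of distinct outsiders whose first elements have opposite signs. If some outsider $z$ occurs in neither, then $Du$ and $Du'$ differ on a base object.

Otherwise, from each configuration, run $z$ until it finishes and then run the members of $\rho$ to completion, one at a time. These processes give the same responses in both runs. By (∗), the outcomes begin with $\rho$ in both runs or in neither. Yet the configurations in which $z$ finishes have opposite signs. This proves the claim.

If outsiders $s,t$ of opposite signs were about to access different objects, then $u=st$ and $u'=ts$ would contradict the claim, as there are at least three outsiders. Since both signs occur, all outsiders are therefore about to access the same object.

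Choose $k$ outsiders that include both signs, and let $z$ be another outsider. Apply Definition 2.3 to the next operations of the $k$ chosen processes, with the signs as teams. The resulting sequences contradict the claim. ∎

This yields a configuration in which whoever moves first is linearized first.

**Lemma 3.3.** *Let $n\ge k+2$, and let $S$ be a set of at least three processes. There are a configuration $C$, reachable by steps of $S$, and a base object $X$ with the following properties.*

1. *Every $p\in S$ is about to apply to $X$ an operation that changes its current state.*
2. *$X$ is not a register.*
3. *If $u$ is a sequence of distinct members of $S$ beginning with $p$, then $\lambda_z(Cu)$ begins with $p$ for every process $z\ne p$.*

*Proof.* Consider configurations $D$ reachable by steps of $S$. Let $F(D)$ contain a process $t$ if some schedule of $S$ leads from $D$ to a configuration in which a process has finished and all outcomes begin with $t$. By Lemma 3.1, $F(D)$ is a nonempty subset of $S$, and is a singleton once a process has finished. Initially it equals $S$.

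As executions are finite, there is a configuration $C$ with $|F(C)|\ge2$ such that $F(Cp)$ is a singleton $\{v(p)\}$ for every $p\in S$. The function $v$ is not constant. We show that it is the identity.

Suppose that $v(p)=t\ne p$. Then $\lambda_p(C)$ begins with $t$. By Lemma 3.2 with $\rho=t$, so does $\lambda_q(C)$ for every $q\ne t$. Hence $v(q)=t$ for all $q\in S\setminus\{t\}$.

Since $v$ is not constant, $t'=v(t)$ differs from $t$. The same argument gives $v(q)=t'$ for all $q\in S\setminus\{t'\}$. A member of $S\setminus\{t,t'\}$ now gives a contradiction.

For (3), choose $q\in S\setminus\{p\}$. As $v(p)=p$, the sequence $\lambda_q(Cp)$ begins with $p$. Apply Lemma 3.2 at $Cp$, with $\rho=p$, to the empty schedule and the rest of $u$.

If distinct $p,q\in S$ were about to access different objects, then $Cpq=Cqp$, although $F(Cpq)=\{p\}$ and $F(Cqp)=\{q\}$. So all members of $S$ are about to access one object $X$.

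Finally, the solo response of $q$ is $0$ from $Cq$ and nonzero from $Cpq$. These configurations must therefore differ on $X$ or on the local state of $q$. This is impossible if the step of $p$ leaves $X$ unchanged, which proves (1). It is also impossible if both steps are register writes, which together with (1) proves (2). ∎

## 4. Implementing Swap

We first show that swap needs a base object with many possible successor states. We then implement it from fetch&add.

### 4.1. Swap needs a large base object

Let $n\ge k+3$. Choose a set $S$ of $n-k$ processes and a process $z\notin S$. As long as only members of $S$ have moved, the solo run of $z$ determines all their solo responses.

**Lemma 4.1.** *Let $D$ be reachable by steps of $S$, and let $y\in S$. Then $\lambda_y(D)$ is the longest prefix of $\lambda_z(D)$ that does not contain $y$.*

*Proof.* By Lemma 3.1, both sequences consist of members of $S$. A sequence of distinct members of $S\setminus\{y\}$ omits at least $k+1$ processes, including $y$ and $z$. By Lemma 3.2, it is a prefix of $\lambda_y(D)$ exactly when it is a prefix of $\lambda_z(D)$. Apply this to $\lambda_y(D)$ itself, and to the longest prefix of $\lambda_z(D)$ that avoids $y$. ∎

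**Theorem 4.2.** *Let $n\ge k+3$. Suppose that swap on $\{0,\dots,n\}$ has a lock-free strongly linearizable $n$-process implementation from $k$-forgetful objects. Then some base object other than a register has a state from which single operations reach at least $(n-k)/2$ other states.*

*Proof.* Take $C$ and $X$ from Lemma 3.3. Each of the $n-k$ members of $S$ is about to change the state of $X$. It suffices to show that no three of them would change it to the same state.

Suppose that the members of a three-element set $K\subseteq S$ would. For $p\in K$, let $\omega_p=\lambda_z(Cp)$. This sequence begins with $p$, by Lemma 3.3(3).

For $p,q\in K$, the configurations $Cp$ and $Cq$ differ only in the local states of $p$ and $q$. Every process $y$ therefore has the same solo response from all configurations $Cp$ with $p\in K\setminus\{y\}$. Call this response $r(y)$.

For each $p\in K$, the specification of swap and Lemma 4.1 give:

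- (a) the last element of $\omega_p$ is $r(z)$;
- (b) if $y\ne p$ occurs in $\omega_p$, its immediate predecessor there is $r(y)$;
- (c) if $y\in S$ does not occur in $\omega_p$, then $r(y)=r(z)$.

By (a) and (b), each $\omega_p$, read backwards, is an initial segment of the same sequence
$$r(z),\ r(r(z)),\ r(r(r(z))),\ \dots$$
The three sequences $\omega_p$ have different first elements, so they have different lengths. Write $K=\{p_1,p_2,p_3\}$ in increasing order of these lengths. Then $\omega_{p_1}$ is a proper suffix of $\omega_{p_2}$, which is a proper suffix of $\omega_{p_3}$.

Since $\omega_{p_2}$ has no repetitions, $p_2$ does not occur in $\omega_{p_1}$. By (c), $r(p_2)=r(z)$.

But $p_2$ occurs in $\omega_{p_3}$ and is not its first element. By (b), it is preceded there by $r(p_2)=r(z)$. By (a), this is the last element of $\omega_{p_3}$, which has no repetitions. This is a contradiction. ∎

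**Corollary 4.3.** *For $n\ge5$, swap has no lock-free strongly linearizable implementation from registers, test&set and fetch&increment, even if these are readable.*

*Proof.* These types are $2$-forgetful. From any state of test&set or fetch&increment, one operation reaches at most one other state. Theorem 4.2 requires at least two. ∎

The theorem also characterizes the finite-state readable and RMW primitives that implement swap.

**Corollary 4.4.** *Let $\mathcal B$ be a finite set of finite-state types, each readable or RMW. Swap has a lock-free strongly linearizable implementation from $\mathcal B$ and registers for every number of processes if and only if some type in $\mathcal B$ has infinite consensus number.*

*Proof.* If all the consensus numbers are finite, Proposition 2.4 gives one $k$ for which all the types are $k$-forgetful. Their numbers of states are bounded, so Theorem 4.2 excludes an implementation for large $n$.

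The converse is the usual universal construction [Her91, GHW11]. Each process goes through a sequence of consensus instances in order, proposing its pending operation until that operation is chosen. It computes its response from the earlier decisions. Linearize an operation when some process first decides it. This order only grows by appending, and each instance chooses a new operation, so the construction is strongly linearizable and lock-free. ∎

### 4.2. Building swap from fetch&add

Say that a function $f$ *absorbs* $g$ if $f\circ g=f$. Absorption is transitive. Call an RMW type with countably many functions *uniformly interfering* if any two of its functions commute or one absorbs the other. Examples include swap, fetch&max, and a word that supports read, swap and fetch&add together.

**Theorem 4.5.** *Every uniformly interfering RMW type has a lock-free strongly linearizable implementation from one fetch&add object. For swap, the implementation is wait-free and takes at most $n+1$ steps per operation.*

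*Proof.* We use the fetch&add object as a set of *entries*, initially empty. Fix an injective coding of entries by natural numbers. No entry will be inserted twice, so adding $2^{\mathrm{code}(e)}$ inserts $e$ and returns the previous set.

There are two kinds of entries. A *ticket* is a unique operation identifier. An *attempt* is a tuple $e=(f,\tau,i,V)$, consisting of a function $f$, a *key* $(\tau,i)$ of natural numbers, and a finite set $V$ of entries, its *view*. Distinct attempts will have distinct keys.

An attempt $e$ *dominates* $e'$ if its function absorbs that of $e'$, and either the converse absorption fails or $e$ has the lexicographically smaller key. Dominance is irreflexive. It is transitive because absorption is transitive and keys decide precisely the cases of mutual absorption. The functions of two distinct incomparable attempts commute, as neither absorbs the other.

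In a finite set $E$ of entries, define the *live* attempts by recursion downwards along dominance. An attempt is live unless it is dominated by a live attempt of $E$ outside its view.

Let $\sigma(E)$ be the result of applying the functions of the live attempts to the initial state, placing each attempt before those it dominates. All such orders give the same result, since they are connected by exchanges of adjacent incomparable attempts.

To apply $f$, a process proceeds as follows.

1. Insert a ticket, obtaining the previous set $V$. Let $\tau=|V|$ and $i=1$.
2. Insert $e=(f,\tau,i,V)$, obtaining the previous set $E$.
3. If $e$ is live in $E\cup\{e\}$, the attempt *succeeds*: return $\sigma(E)$. Otherwise set $V=E$, increment $i$, and go to step 2.

Different operations obtain different values of $\tau$, so keys are indeed distinct.

*Correctness.* Inserting a ticket or an unsuccessful attempt changes neither the live attempts nor $\sigma$.

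Suppose that $e$, with function $f$, is inserted into $E$ and succeeds. Attempts not dominated by $e$ keep their status, because their dominators are neither $e$ nor dominated by $e$. Attempts dominated by $e$ are not live afterwards, because $e$ belongs to no earlier view.

List the live attempts of $E$ as $AB$, where $B$ consists of those dominated by $e$. By transitivity, this can be done in an order allowed by the definition of $\sigma(E)$. Then $Ae$ is an allowed order for $E\cup\{e\}$. Since $f$ absorbs every function in $B$,
$$\sigma(E\cup\{e\})=f(\sigma(E)).$$
Ordering operations by their successful insertions therefore gives a legal history. Each such insertion is a step of its own operation, and the history only grows by appending. This proves strong linearizability.

*Progress.* By the analysis above, an unsuccessful attempt never becomes live. So when an attempt fails, a successful attempt that dominates it was inserted after the failing process's previous step. Each success thus accounts for at most one failure per process, which gives lock-freedom.

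For swap, all functions absorb one another. A failure is then caused by an operation with a smaller $\tau$, which was already pending when the failing operation inserted its ticket. There are at most $n-1$ such operations, so one of the first $n$ attempts succeeds. ∎

By composition, Corollary 4.4 also holds with fetch&add in place of swap.

## 5. Implementing Fetch&Add

For fetch&add from interfering objects, we show that a base object must distinguish almost all subsets of $n-1$ processes. We then show that one bit per process suffices.

### 5.1. Fetch&add needs a wide word

Let $n\ge5$, and fix a lock-free strongly linearizable implementation of fetch&add from interfering objects. The operations of Section 3 use only $n$ bits, so it is enough that $n$-bit fetch&add is implemented.

Apply Lemma 3.3 with $k=2$ and with $S$ the set of all processes, obtaining $C$ and $X$. Throughout this subsection, sequences consist of distinct processes. Let $x_u$ be the state of $X$ in $Cu$. For $z\notin u$, let $R_z(u)$ be the solo response of $z$ from $Cu$, which is the set of members of $\lambda_z(Cu)$. We have:

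- (P1) If $u$ is nonempty, its first element belongs to $R_z(u)$.
- (P2) If $x_u=x_{u'}$ and $z$ occurs in neither sequence, then $R_z(u)=R_z(u')$.

The first property is Lemma 3.3(3). The second holds because $Cu$ and $Cu'$ agree on the base objects and on $z$.

We begin with a consequence of Definition 2.2.

**Lemma 5.1.** *For every sequence $u$ and process $s\notin u$, there is a sequence $u'$ that begins with $s$, otherwise uses only members of $u$, and satisfies $x_{u'}\in\{x_u,x_{us}\}$.*

*Proof.* Identify each process with its pending operation on $X$. We prove the statement for every starting state $x$, by induction on the length of $u$. If $u$ is empty, take $u'=s$.

Let $u=pw$. The induction hypothesis for $w$, from state $x\cdot p$, gives a sequence $sw'$ with
$$x\cdot psw'\in\{x\cdot u,\ x\cdot us\}.$$
If $x\cdot ps=x\cdot sp$, take $u'=spw'$. If $x\cdot ps=x\cdot s$, take $u'=sw'$. Otherwise $x\cdot sp=x\cdot p$, and we take $u'=su$. ∎

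Next, a solo run cannot count a process whose pending step has not been taken.

**Lemma 5.2.** *If $|u|\le n-4$ and $z\notin u$, then every member of $R_z(u)$ occurs in $u$.*

*Proof.* Suppose not. Let $\rho$ be the shortest prefix of $\lambda_z(Cu)$ that ends in a process $y\notin u$. It has length at most $n-3$, so it omits at least three processes.

Choose $s\notin u$ different from $y$ and $z$. Then $s\notin\rho$, and Lemma 3.2 shows that $\rho$ is also a prefix of $\lambda_z(Cus)$.

Run $z$ to completion and then $y$ to completion. From either $Cu$ or $Cus$, process $y$ returns the set of its predecessors in $\rho$, which does not contain $s$.

Take $u'$ from Lemma 5.1. The configuration $Cu'$ agrees with one of $Cu$ and $Cus$ on the base objects and on $y$ and $z$. So the same run from $Cu'$ gives $y$ a response without $s$. But $\lambda_z(Cu')$ begins with $s$, so the response of $y$ must contain $s$. ∎

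**Theorem 5.3.** *Let $n\ge5$. Every lock-free strongly linearizable $n$-process implementation of $n$-bit fetch&add from interfering objects uses a base object that is neither historyless nor a fetch&increment object, and that has at least*
$$2^{n-1}-\binom n2-1$$
*states.*

*Proof.* We first show, by induction on $j\le n-4$, that sequences of length $j$ with the same members lead to the same state of $X$. This is trivial for $j\le1$.

For $j\ge2$, it suffices to consider an exchange of adjacent elements. The induction hypothesis covers exchanges among the first $j-1$ positions. It remains to compare $wpq$ and $wqp$, where $|w|=j-2$.

Suppose that their states differ. Since $X$ is interfering, we may assume by symmetry that $x_{wpq}=x_{wq}$. The induction hypothesis gives $x_{wp}=x_{pw}$, and hence $x_{pwq}=x_{wq}$. For a process $z$ outside $pwq$, (P1) and (P2) give
$$p\in R_z(pwq)=R_z(wq).$$
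This contradicts Lemma 5.2 and completes the induction.

Now let $|u|\le n-4$ and $z\notin u$. Any member of $u$ can be moved to the front without changing $x_u$, so it belongs to $R_z(u)$ by (P1) and (P2). Together with Lemma 5.2, this shows that $R_z(u)$ is exactly the set of members of $u$.

Fix $z$. By (P2), distinct sets of at most $n-4$ processes other than $z$ lead to distinct states of $X$. The number of these sets is
$$\sum_{j=0}^{n-4}\binom{n-1}{j}=2^{n-1}-\binom n2-1.$$

Finally, let $p,q,z$ be distinct, and recall that the pending operations of $p$ and $q$ change the state of $X$. If $X$ were historyless, we would have $x_{pq}=x_q$. If it were a fetch&increment object, possibly readable, we would have $x_p=x_q$. Either equality gives $p\in R_z(q)$, contrary to Lemma 5.2. ∎

**Corollary 5.4.** *There is no lock-free strongly linearizable $n$-process implementation of $n$-bit fetch&add*

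1. *from registers, test&set, fetch&increment and swap, if $n\ge5$;*
2. *from registers and $(n-2)$-bit fetch&add, if $n\ge7$, even with the objects in (1) also available.*

*Proof.* Part (1) is immediate from Theorem 5.3. For (2), note that $2^{n-1}-\binom n2-1>2^{n-2}$ when $n\ge7$. ∎

### 5.2. Building wide words from narrow ones

For the upper bound, the word only records the parity of each process's number of operations. Registers let a process recover the exact numbers afterwards.

**Theorem 5.5.** *Unbounded fetch&add has a wait-free strongly linearizable $n$-process implementation from one $n$-bit fetch&add object and $n$ unbounded single-writer registers. Each operation takes $n+2$ steps.*

*Proof.* Let $T$ be the $n$-bit object, initially $0$, and let bit $p$ be the bit of weight $2^{p-1}$. The register of process $p$ holds a list, initially empty. Its $i$th entry contains the addend of $p$'s $i$th operation and, once *recorded*, a value of $T$. Process $p$ also keeps a local counter $m_q$ for every $q\ne p$. These counters start at $0$ and persist between operations.

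The $j$th operation of $p$, with addend $d$, proceeds as follows.

1. Append an entry with addend $d$ to $p$'s list.
2. Add $2^{p-1}$ to $T$ if $j$ is odd, and subtract it if $j$ is even. Let $v$ be the response. Call this step $p$'s $j$th *toggle*.
3. Record $v$ in the new entry.
4. For each $q\ne p$, read $q$'s list once and perform the following local computation.
   - While entry $m_q+1$ exists and has a recorded value whose bit $p$ differs from $j\bmod2$, increment $m_q$.
   - If $m_q\bmod2$ then differs from bit $q$ of $v$, increment $m_q$ once more.
5. Return the sum of $p$'s first $j-1$ addends and of the first $m_q$ addends of every $q\ne p$.

Toggles cause no carries or borrows. Thus bit $p$ of $T$ is always the parity of the number of toggles by $p$.

Let $\mu$ be the number of toggles by $q$ before $p$'s $j$th toggle. We show, by induction on $j$, that step 4 sets $m_q=\mu$. Before this step, $m_q$ counts the toggles by $q$ before $p$'s previous toggle, or is $0$ if $j=1$.

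The toggles of $q$ numbered $m_q+1,\dots,\mu$ therefore all saw bit $p$ equal to $(j-1)\bmod2$. Each of them, except possibly the last, was recorded before $p$'s $j$th toggle, since $q$ records one toggle before making another.

If toggle $\mu+1$ is recorded in the list that $p$ reads, then it occurred after $p$'s $j$th toggle and before its next one. So it saw bit $p$ equal to $j\bmod2$.

The loop therefore stops with $m_q\in\{\mu-1,\mu\}$. Bit $q$ of $v$ is $\mu\bmod2$, so the final test sets $m_q=\mu$.

The first $\mu$ addends of $q$ appear in the list that $p$ reads, as each was written before its toggle. Hence every operation returns the sum of the addends whose toggles preceded its own. Ordering operations by their toggles gives a linearization that only grows by appending. Each operation performs two writes, one toggle and $n-1$ reads. ∎

For $n\ge7$, the least width of fetch&add that implements unbounded fetch&add for $n$ processes is therefore $n-1$ or $n$. By composition, one $n$-bit word and registers also suffice in Theorem 4.5 and in the snapshot implementation of [ACE24].

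**Remark 5.6.** For general interfering objects, the bound of $n-1$ bits is attained. Let $t_p$ be the parity of process $p$, and replace $T$ by an $(n-1)$-bit fetch&xor word whose bit $p$ is $t_p\oplus t_n$. A process $p<n$ toggles by flipping bit $p$, and process $n$ toggles by flipping all bits. Each process knows its own parity, so it recovers every parity from the response. This object is interfering and has $2^{n-1}$ states.

Write $A\preceq B$ if, for every number of processes, $A$ has a lock-free strongly linearizable implementation from $B$ and registers. Write $\equiv$ and $\prec$ for the associated equivalence and strict order.

**Corollary 5.7.** *We have*
$$\text{test\&set}\ \equiv\ \text{fetch\&increment}\ \prec\ \text{swap}\ \prec\ \text{fetch\&add}.$$
*Moreover, $b$-bit swap $\prec$ $(b+2)$-bit swap for $b\ge1$, and $b$-bit fetch&add $\prec$ $(b+2)$-bit fetch&add for $b\ge5$.*

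*Proof.* Swap and fetch&increment each implement test&set in one step. Test&set gives a lock-free strongly linearizable implementation of fetch&increment [ACE24, Theorem 9]. Fetch&add implements swap by Theorem 4.5. Corollaries 4.3 and 5.4(1) give the two separations.

A wider word implements a narrower one by ignoring its high bits. For swap, the converse fails by Theorem 4.2 with $k=2$ and $n=2^{b+1}+1$. Indeed, the values $0,\dots,n$ fit in $b+2$ bits, while $(n-2)/2>2^b-1$. For fetch&add, apply Corollary 5.4(2) with $n=b+2$. ∎

## 6. Conclusions

Test&set, swap and fetch&add are interchangeable under linearizability, but form a strict hierarchy under strong linearizability. Word size matters as well. Both swap and fetch&add give infinite increasing chains within consensus number 2. For example, 64-bit fetch&add and registers implement arbitrarily wide fetch&add for 64 processes, but cannot implement 66-bit fetch&add for 66 processes.

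Some small cases remain open. Two processes can implement every object from test&set, and our separations start at five, leaving three and four processes. We also do not know whether $(n-1)$-bit fetch&add suffices in Theorem 5.5.

A broader question is to characterize all objects that each of these primitives implements. Lemma 3.2 relies on the responses of frozen operations revealing their positions in the order. It is not clear what should replace it for objects whose responses reveal less.
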